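# Coherent destruction of tunneling with a controllable boundary at any lattice length and finite frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle in a tight-binding chain with nearest-neighbor coupling $\Omega_0$, second-order coupling $|\nu_0|<\Omega_0$, and harmonically driven end sites. We prove that the drive on the right end can switch a particle on the left end between permanent trapping and transfer across the chain, each with probability arbitrarily close to one. This holds for every length $N\ge3$ and every frequency $\omega>2\Omega_0+2|\nu_0|$. The amplitudes are bounded independently of $N$, and the transfer time is linear in $N$. The frequency threshold is sharp. For long chains an error $\delta$ requires amplitudes of order $1/\delta$, which is optimal. No high-frequency approximation is made.

## I. INTRODUCTION

A periodic force can stop a particle from tunneling. This effect, coherent destruction of tunneling (CDT), was found in the driven double well [1] and has been seen with light and with cold atoms [2]. When only one site of a chain is driven, the outcome depends on the parity of the length. Odd chains have a dark Floquet state that localizes the particle over a range of parameters, while even chains show CDT at isolated points [3].

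Li, Luo, Lü, Yang and Wu [4] drove both ends and found that the far end controls localization at the near end. Raising the far amplitude turns CDT into coherent tunneling (CT) for three and five sites, and CT into CDT for four and six. Second-order coupling (SOC) preserves the first transition for three sites and enhances localization for four (see also [5]). The evidence is numerical, supported by high-frequency averaging. Lower frequencies were later explored numerically for short arrays [6].

These results leave open whether the control survives in long chains. In the averaged odd chain without SOC, the weight of the dark state on site 1 is $[1+J_{01}^2(N-3)/2+J_{01}^2/J_{02}^2]^{-1}$, where $J_{0i}=J_0(A_i/\omega)$. This vanishes as $N\to\infty$ unless $J_{01}$ shrinks too. Once $J_{01}$ is very small, the terms dropped in the averaging compete with those kept.

Two other lines of work are close to ours. Driving can create bound states, both in quasi-energy gaps [7] and inside a continuum [8–11]. In particular, Reyes et al. [10] related such states to Bessel zeros for a driven impurity, and showed that open sidebands impose a lowest frequency for total reflection. Our proof of the threshold adapts their recurrence argument. Separately, static chains with weak end bonds transfer a particle through two- or three-level dynamics [12], and ac fields have been used to route or activate such transfer [13]. We borrow the two- and three-level picture from [12].

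In this paper we prove that boundary control works for all lengths, with SOC, down to a sharp frequency threshold. To our knowledge, no earlier result gives this control uniformly in the length, or for all times at finite frequency. The main tool is an exact elimination of the Floquet sidebands, in which the small parameter is the inverse amplitude.

## II. MODEL SYSTEM

The Hamiltonian is that of Ref. [4]:

$$
H(t)=H_0+\cos(\omega t)\big(A_1|1\rangle\langle1|+A_2|N\rangle\langle N|\big),\qquad
H_0=\sum_j\big(\Omega_0|j\rangle\langle j{+}1|+\nu_0|j\rangle\langle j{+}2|+\text{H.c.}\big).
\tag{1}
$$

The particle starts on site 1 at an arbitrary time $t_0$, and $P_j(t)$ is the population of site $j$. We assume $|\nu_0|<\Omega_0$ and put $\Lambda=2\Omega_0+2|\nu_0|$, so that $\|H_0\|\le\Lambda$.

**Theorem 1.** *Let $\omega>\Lambda$ and $0<\delta<1$. There are constants $A_{\max}$ and $C_*$, independent of $N$, with the following property. For every $N\ge3$ there exist $A_1,A_{\rm off}\in[0,A_{\max}]$ and $0<t_*\le C_*N$ such that, for every $t_0$:*

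*(a) if $A_2=A_{\rm off}$, then $P_1(t)\ge1-\delta$ for all $t$;*

*(b) if $A_2=A_1$, then $P_N(t_0+t_*)\ge1-\delta$.*

*For all sufficiently long chains one can take $A_1,A_{\rm off}\le C/\delta$, with $C$ independent of $\delta$.*

**Theorem 2.** *Let $0<\omega<\Lambda$. There is $\delta_0>0$ such that, for every $A_{\max}$ and all sufficiently large $N$, one has $\inf_{t\ge t_0}P_1(t)<1-\delta_0$ whenever $|A_1|\le A_{\max}$, whatever the value of $A_2$.*

Multiplying the amplitudes by $(-1)^j$ and conjugating them reverses the signs of $\nu_0$, $A_1$ and $A_2$. Shifting $t_0$ by half the period $T=2\pi/\omega$ restores the signs of $A_1$ and $A_2$. We may therefore take $\Omega_0=1$ and $\nu_0=\nu\in[0,1)$.

On undriven sites a stationary wave obeys

$$
\psi_{j-1}+\psi_{j+1}+\nu(\psi_{j-2}+\psi_{j+2})=E\psi_j .
\tag{2}
$$

For $E$ in the interval $I=(-2+2\nu,\,2+2\nu)$, the equation $2u+2\nu(2u^2-1)=E$ has exactly one root $u_1=\cos k$ in $(-1,1)$. We take $0<k<\pi$, so that $k'(E)<0$. If $\nu>0$, the other root is $u_2=(\lambda+\lambda^{-1})/2<-1$ with $-1<\lambda<0$, and the solutions of (2) are spanned by $e^{\pm ikj}$ and $\lambda^{\pm j}$. If $\nu=0$ we put $\lambda=0$, with $0^0=1$.

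## III. CDT CONTROL BY DRIVING THE RIGHT BOUNDARY SITE

### A. Exact elimination of the sidebands

Let $e_1=|1\rangle$ and $e_2=|N\rangle$. There are $d=2$ driven sites, or $d=1$ when $A_2=0$, in which case site $N$ counts as undriven. Write

$$
H_0=B+\sum_{i\le d}\big(|e_i\rangle\langle v_i|+\text{H.c.}\big),
$$

where $B$ and the vectors $v_i$ live on the undriven sites. This form excludes only the case $N=3$, $\nu>0$, $d=2$, which is treated separately in Sec. III C.

Put $x_i=A_i/\omega$ and $\theta_i=x_i\sin\omega t$. Removing the phase $e^{-i\theta_i}$ from each driven amplitude leaves the populations unchanged and gives

$$
\tilde H(t)=B+\sum_i\big(e^{i\theta_i}|e_i\rangle\langle v_i|+\text{H.c.}\big),\qquad\|\tilde H(t)\|\le\Lambda .
\tag{3}
$$

A Floquet mode $\phi$ of quasi-energy $\epsilon$ is an eigenvector of $K=D+\tilde H$, with $D=-i\partial_t$, on $T$-periodic functions [14]. We use the time-averaged inner product $\langle\cdot,\cdot\rangle$. Each mode gives a solution $e^{-i\epsilon t}\phi(t)$.

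Until Sec. III F we assume $\omega>\Lambda$ and put $E_0=(\omega-\Lambda)/2$. In this subsection and the next, constants depend only on $\omega$ and $\Lambda$.

**Lemma 1.** *Let $1\le x\le x_i\le2x$ for the driven sites. There are $d\times d$ matrices $\alpha,\beta,\gamma$, analytic in the $x_i$ and in $\epsilon$ for $|\epsilon|\le E_0$, with the following properties. They are real for real $\epsilon$, and $\alpha,\beta$ are symmetric.*

*(i) The matrices $\alpha$, $\beta$, $\gamma-\mathrm{diag}\,J_0(x_i)$ and their first derivatives are $O(1/x)$.*

*(ii) Let $V$ have columns $v_i$. Suppose that $\epsilon$ is real and that $u=\sum_ic_ie_i+\chi$, with $\chi$ on the undriven sites, satisfies*

$$
\alpha c+\gamma V^{\mathsf T}\chi=\epsilon c,\qquad(\epsilon-B-V\beta V^{\mathsf T})\chi=V\gamma^{\mathsf T}c .
\tag{4}
$$

*Then there is an exact Floquet mode $\phi=u+q(t)$ of quasi-energy $\epsilon$, where $q$ has zero mean and $\sup_t\|q(t)\|\le Cx^{-1/2}\|u\|$.*

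*(iii) For some $\kappa>0$, the three matrices differ by $O(e^{-\kappa N})$ from diagonal matrices with entries $\alpha_\infty(\epsilon,x_i)$, $\beta_\infty(\epsilon,x_i)$ and $\gamma_\infty(\epsilon,x_i)$. These are the coefficients of the semi-infinite chain driven at its end.*

*Proof.* Let $Q$ remove the time average, and let $Y=Q(\tilde H-\epsilon)Q$. On the range of $Q$ we have $\|D^{-1}\|=1/\omega$ and $\|Y\|\le\omega-E_0$. Hence $R=(D+Y)^{-1}$ exists, $\|R\|\le1/E_0$, and

$$
R=(1-RY)D^{-1}=D^{-1}-D^{-1}(Y-YRY)D^{-1}.
\tag{5}
$$

Define the sources $f_i=v_i\,Qe^{-i\theta_i}$ and $\hat f_i=e_i\,Qe^{i\theta_i}$. Then $Q\tilde Hu=\sum_i(c_if_i+\langle v_i|\chi\rangle\hat f_i)$. The choice $q=-RQ\tilde Hu$ solves the oscillating part of $(K-\epsilon)(u+q)=0$. The averaged part is Eq. (4), with

$$
\alpha_{ij}=-\langle f_i,Rf_j\rangle,\qquad\beta_{ij}=-\langle\hat f_i,R\hat f_j\rangle,\qquad\gamma_{ij}=\delta_{ij}J_0(x_i)-\langle f_i,R\hat f_j\rangle .
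$$

These entries are real for real $\epsilon$, because the Fourier coefficients $J_n(x_i)$ of $e^{i\theta_i}$ are real.

By van der Corput's lemma [15], the integrals of $e^{\pm ix\sin s}$ and $\sin s\,e^{\pm ix\sin s}$ over any interval of length at most $2\pi$ are $O(x^{-1/2})$. So $D^{-1}$ applied to a source, or to its $x_i$-derivative, is $O(x^{-1/2})$ uniformly in time.

The first term $D^{-1}$ in (5) contributes nothing to the matrices. Indeed, $f_i$ and $\hat f_j$ occupy different sites, and the other entries are proportional to $\sum_{n\ne0}J_n(x_i)J_n(x_j)/n=0$. In the remaining term, $Y$, $R$ and their first derivatives are bounded, and each source supplies a factor $O(x^{-1/2})$. This proves (i).

The first form of (5) gives $\|q\|_{L^2}\le Cx^{-1/2}\|u\|$. We also have $q=-D^{-1}Q\tilde Hu-D^{-1}Yq$, and $D^{-1}$ is bounded from $L^2$ to $L^\infty$. This proves (ii).

For (iii) we use the Combes–Thomas argument [16]. The weight $e^{\kappa j}$ commutes with $D$ and $Q$, and conjugating by it changes $\tilde H$ by $O(\kappa)$ in norm. For small $\kappa$ the conjugated resolvent is therefore bounded uniformly in $N$. Thus blocks of $R$ between regions a distance $L$ apart are $O(e^{-\kappa L})$, which bounds the off-diagonal entries. The diagonal entries follow from the resolvent identity, since the finite and semi-infinite chains agree up to the neighborhood of site $N$. ∎

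Put $G=V^{\mathsf T}(\epsilon-B)^{-1}V$ and

$$
\tilde G=(1-G\beta)^{-1}G=V^{\mathsf T}(\epsilon-B-V\beta V^{\mathsf T})^{-1}V .
$$

Where $\tilde G$ is regular, solving (4) for $\chi$ gives

$$
Wc=\epsilon c,\qquad W=\alpha+\gamma\tilde G\gamma^{\mathsf T},\qquad\|\chi\|^2=-c^{\mathsf T}\gamma\tilde G'\gamma^{\mathsf T}c .
\tag{6}
$$

The prime denotes the $\epsilon$-derivative at fixed $\beta$.

Equation (6) is scalar in two situations. If $d=1$, we write $m_0=G$. If $x_1=x_2$, mirror symmetry separates two sectors, with end states $e_\pm=(e_1\pm e_2)/\sqrt2$ and coefficients $m_\pm=G_{11}\pm G_{12}$, $\alpha_\pm=\alpha_{11}\pm\alpha_{12}$, and so on. In either situation,

$$
\epsilon-\alpha=\gamma^2\tilde m,\qquad\tilde m=\frac m{1-\beta m},\qquad\|\chi\|^2=-\gamma^2\tilde m' .
\tag{7}
$$

The two situations are related. Eliminating an undriven site $N$ adds $\epsilon^{-1}|v_2\rangle\langle v_2|$ to the Hamiltonian of sites $2,\dots,N-1$. For a common scalar $\beta$, the rank-one resolvent formula then gives

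$$
\tilde m_0=\frac{\xi\tilde g-\tilde m_+\tilde m_-}{\xi-\tilde g},\qquad\tilde g=\frac{\tilde m_++\tilde m_-}2,\qquad\xi=\frac\epsilon{1-\beta\epsilon}.
\tag{8}
$$

The next lemma converts information about modes into dynamics. Each mode is scaled so that $u$ is the relevant end state plus $\chi$.

**Lemma 2.** *Let $x^{-1/2}\le\eta\le1$.*

*(a) If some mode has $u=e_1+\chi$ with $\|\chi\|\le\eta$, then $P_1(t)\ge1-C\eta^2$ for all $t$.*

*(b) Let $x_1=x_2$. If each sector has a mode with $\|\chi\|\le\eta$, and their quasi-energies differ by $\Delta>0$, then $P_N(t_0+\pi/\Delta)\ge1-C\eta^2$.*

*(c) The conclusion of (b) also holds in the following case. One sector has a mode with $\|\chi\|\le\eta$ and quasi-energy $\epsilon_0$. The other has two modes with $\|\chi\|^2=1+O(\eta^2)$ and distinct quasi-energies $\epsilon_0\pm\Delta(1+O(\eta))$.*

*Proof.* If $\phi(t)=e+O(\eta)$ at all times, unitarity shows that $e$ evolves in any time $s$ into $e^{-i\epsilon s}e+O(\eta)$. This proves (a). In (b), the states $e_+$ and $e_-$ acquire a relative sign in time $\pi/\Delta$, which turns $e_1$ into $e_2$.

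In (c), call the two modes $\phi_a$ and $\phi_b$. They are orthogonal, so $\langle u_a|u_b\rangle=-\langle q_a,q_b\rangle=O(\eta^2)$. Hence $\langle\chi_a|\chi_b\rangle=-1+O(\eta^2)$ and $\|\chi_a+\chi_b\|=O(\eta)$. Thus $(\phi_a+\phi_b)/2$ equals the end state of its sector up to $O(\eta)$ at all times. In time $\pi/\Delta$ both modes acquire the phase $-1+O(\eta)$ relative to the other sector, and we conclude as in (b). ∎

### B. CDT with one driven site

The first consequence does not depend on the lattice at all.

**Proposition 3.** *Let $H_0$ be any self-adjoint operator with $\|H_0\|\le\Lambda<\omega$ and $\langle1|H_0|1\rangle=0$. Drive site 1 only, with amplitude $\omega x$. Near every sufficiently large zero $\zeta$ of $J_0$ there is a value $x_*=\zeta+O(\zeta^{-1/2})$ at which*

$$
P_1(t)\ge1-C/\zeta\quad\text{for all }t .
$$

*The constants and the required size of $\zeta$ depend only on $\omega$ and $\Lambda$.*

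*Proof.* By the spectral theorem we may take $B$ and $v_1$ real. The proof of Lemma 1(i,ii) used only the bound on $\|H_0\|$, so these parts apply.

For large $x$, the equation $\epsilon=\alpha(\epsilon,x)$ has a unique solution $E(x)$ in $[-E_0,E_0]$. It is analytic, and $E$ and $E'$ are $O(1/x)$. The function $\Gamma(x)=\gamma(E(x),x)$ therefore satisfies

$$
\Gamma=J_0(x)+O(1/x),\qquad\Gamma'=-J_1(x)+O(1/x).
$$

On $|x-\zeta|\le1$, $|J_1|$ is bounded below by a constant times $\zeta^{-1/2}$. So $\Gamma$ has a simple zero $x_*=\zeta+O(\zeta^{-1/2})$. At that point $c=1$, $\chi=0$ solves (4) with $\epsilon=E(x_*)$. Lemma 2(a) completes the proof. ∎

The surroundings of site 1 may thus be infinite, disordered, long-ranged or of any dimension. For the semi-infinite chain, this mode is a Floquet bound state in the continuum.

### C. CDT control in a chain of fixed length

We now fix $N$ and show that the errors in Theorem 1 tend to zero along suitable sequences $x=x_1\to\infty$, with $A_{\rm off}=0$. Constants in this subsection may depend on $N$.

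**Three sites with SOC.** Choose $x=x_*$ from Proposition 3, which gives trapping at $A_2=0$. At $A_2=A_1$, the bond between sites 1 and 3 is static in the frame (3), while the other two bonds carry factors $e^{\pm i\theta_1}$. By van der Corput's bound and one integration by parts, their effect over a fixed time is $O(x^{-1/2})$. The static bond transfers the particle in time $\pi/(2\nu)$.

In all other cases let $B$ be the Hamiltonian of sites $2,\dots,N-1$.

**Singular $B$.** This case includes every odd $N$ when $\nu=0$. We first show that no nonzero vector in $\ker B$ is orthogonal to $v_1$.

Extend such a vector by zeros. It satisfies (2) with $E=0$ for $1\le j\le N-1$, and it vanishes at $j=-1,0,1$ and $j=N$. If $\nu=0$ it vanishes identically. If $\nu>0$, the first three zeros force it to be a multiple of $U_{j-1}(u_1)-U_{j-1}(u_2)$, where $U_n$ is the Chebyshev polynomial of the second kind. This expression is nonzero at $j=N$, because $|U_{N-1}(u_1)|\le N<|U_{N-1}(u_2)|$. So the multiple is zero.

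It follows that $\ker B$ is one-dimensional and that exactly one of $m_\pm$ has a pole at zero. Write that function as $\rho/\epsilon$ plus a regular part, with $\rho>0$. By (8) with $\beta=0$, $m_0$ is regular at zero.

Take $x$ at an extremum of $J_0$, so that $|J_0(x)|$ is of exact order $x^{-1/2}$. For $A_2=0$, and also in the regular sector for $A_2=A_1$, Eq. (7) has a root $\epsilon=O(1/x)$ with $\|\chi\|^2=O(1/x)$. In the singular sector it reads

$$
\big(\epsilon+O(1/x)\big)\big(\epsilon+O(\epsilon^2)+O(1/x)\big)=\rho J_0(x)^2\big(1+O(x^{-1/2})\big).
$$

By the intermediate value theorem there are two roots $\epsilon=\pm\sqrt\rho\,|J_0(x)|\,(1+O(x^{-1/2}))$. For these, (7) gives $\|\chi\|^2=1+O(x^{-1/2})$. Lemma 2(a,c), with $\eta$ of order $x^{-1/4}$, gives both trapping and transfer.

**Invertible $B$.** Choose $x=x_*$ from Proposition 3 for the $N$-site chain, which gives trapping at $A_2=0$. Then $J_0(x)=O(1/x)$, so $\gamma_\pm=O(1/x)$ at $A_2=A_1$. Equation (7) gives a mode in each sector with $\|\chi\|=O(1/x)$, and

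$$
\epsilon_+-\epsilon_-=2\alpha_{12}\big|_{\epsilon=0}+O(x^{-2}).
$$

By Lemma 2(b), it remains to show that this splitting is nonzero. We claim that

$$
x\,\alpha_{12}\big|_{\epsilon=0}\longrightarrow\frac1\omega\Big\langle v_1\Big|\tan\frac{\pi B}{2\omega}\Big|v_2\Big\rangle>0 .
\tag{9}
$$

Put $H_c=\tilde H-B$, let $R_0=(D+B)^{-1}$ on the range of $Q$, and put $h_i=R_0f_i$. The resolvent identity gives

$$
-\alpha_{12}=\langle f_1,R_0f_2\rangle-\langle h_1,H_ch_2\rangle+\langle QH_ch_1,RQH_ch_2\rangle .
$$

The middle term vanishes, since $H_c$ maps undriven sites to driven ones.

For the last term, recall that $xJ_n(x)^2\le C$ for $|n|\le x/2$ [17] and that $\sum_nJ_n^2=1$. Hence

$$
\sum_{|n|>L}xJ_n(x)^2/n^2=O(1/L+1/x).
\tag{10}
$$

So the sequences $\sqrt x\,h_i$ are precompact in $L^2$. Since $H_c\to0$ weakly, $\sqrt x\,H_ch_i\to0$ weakly. The operator $D^{-1}$ is compact, so the first form of (5) shows that the last term is $o(1/x)$.

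The first term equals $\sum_{n\ge1}J_n(x)^2\langle v_1|2B(B^2-n^2\omega^2)^{-1}|v_2\rangle$. As $x\to\infty$ with $x-\zeta\to0$, the factor $xJ_n(x)^2$ tends to $2/\pi$ for odd $n$ and to $0$ for even $n$. By (10) we may take the limit term by term. The partial fraction expansion of the tangent then gives the limit in (9).

Finally, $\|B\|<\omega$, so the Taylor series of the tangent converges, and its odd coefficients are positive. All entries of $B$, $v_1$ and $v_2$ are nonnegative. Positivity in (9) thus needs only one walk of odd length between the supports of $v_1$ and $v_2$. For even $N$, take nearest-neighbor steps from site 2 to site $N-1$. For odd $N$, invertibility forces $\nu>0$, and we start from site 3 instead.

### D. CDT control in long chains

Fix a large zero $\zeta$ of $J_0$. Let $E(x)$, $\Gamma(x)$ and $x_*$ be those of Proposition 3 for the semi-infinite chain, and put

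$$
\epsilon_*=E(x_*),\qquad\beta_*=\beta_\infty(\epsilon_*,x_*),\qquad Z=1-\partial_\epsilon\alpha_\infty(\epsilon_*,x_*).
$$

The numbers $\epsilon_*$, $\beta_*$ and $Z-1$ are $O(1/\zeta)$. In particular $\epsilon_*\in I$ and $|\beta_*\epsilon_*|<1$.

**Lemma 4.** *There are real constants $a$, $\varphi$, $b>0$ and $\tau>0$ with the following property. Put $\vartheta_N(E)=k(E)(N+1)/2+\varphi$. Suppose that $N\to\infty$, $\beta\to\beta_*$, and $E_N\to\epsilon_*$ is a real sequence with $\vartheta_N(E_N)\to\vartheta_0$ modulo $\pi$. Then, at $\epsilon=E_N+y/N$,*

$$
\tilde m_+\to M_+(\vartheta)=a+b\tan\vartheta,\qquad\tilde m_-\to M_-(\vartheta)=a-b\cot\vartheta,\qquad\vartheta=\vartheta_0-\tau y,
\tag{11}
$$

*locally uniformly for complex $y$ away from the poles. Near a point where $\sin2\vartheta=0$, $\tilde m_0$ converges uniformly to an analytic function of $\vartheta$.*

*Proof.* Let $j_0=(N+1)/2$. The even and odd solutions of (2) at energy $\epsilon$ that vanish at $j=0$ and $j=N+1$ are

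$$
\psi^+_j=\cos[k(j_0-j)]-\cos(kj_0)\frac{\lambda^j+\lambda^{N+1-j}}{1+\lambda^{N+1}},\qquad
\psi^-_j=\sin[k(j_0-j)]-\sin(kj_0)\frac{\lambda^j-\lambda^{N+1-j}}{1-\lambda^{N+1}} .
$$

On the undriven sites they satisfy $(\epsilon-B)\psi^\pm=\psi^\pm_1(v_1\pm v_2)$. Hence $\tilde m_\pm=p_\pm/r_\pm$, where $p_\pm=\psi^\pm_2+\nu\psi^\pm_3$ and $r_\pm=\psi^\pm_1-\beta p_\pm$.

Put $z_j=e^{-ikj}-\lambda^j$. For $j\le3$, and up to exponentially small terms, $\psi_j^+$ and $\psi_j^-$ are the real and imaginary parts of $e^{ikj_0}z_j$, continued analytically in $\epsilon$. At $\epsilon_*$ the ratio $w=(z_2+\nu z_3)/z_1$ has

$$
\operatorname{Im}w=-(1+2\nu\cos k+\nu\lambda)\sin k<0 .
$$

Here the bracket equals $1$ if $\nu=0$. Otherwise it equals $-\nu/\lambda$, because $u_1+u_2=-1/(2\nu)$.

Define $a-ib=w/(1-\beta_*w)$, so that $b>0$. Define also $\varphi=\arg[z_1(1-\beta_*w)]$ and $\tau=-k'(\epsilon_*)/2$. Up to a common real factor, $p_\pm$ converge to the real and imaginary parts of $(a-ib)e^{i\vartheta}$, and $r_\pm$ to those of $e^{i\vartheta}$. This gives (11).

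After clearing fractions, the denominator in (8) is $2\xi r_+r_--p_+r_--p_-r_+$. Its limit is nonzero where $\sin2\vartheta=0$, which proves the last statement. ∎

**Choice of the left amplitude.** Consider any sequence of lengths $N\to\infty$. We show that along a subsequence both conclusions of Theorem 1 hold, with error $C/\zeta$ and transfer time $O(N)$. Here $C$ depends only on $\omega$ and $\nu$. Take

$$
x_1=x_*+\frac{s}{\Gamma'(x_*)\sqrt N},\qquad E_N=E(x_1),
$$

and choose the small positive number $s$ as follows.

- If $E'(x_*)\ne0$, let $s$ range over a fixed interval $[\sigma_0,2\sigma_0]$. The phase $\vartheta_N(E_N)$ then changes by an amount of order $\sqrt N$. So we can choose $s$ to make it equal to $\vartheta_0=\pi/4$ modulo $\pi$. Pass to a subsequence on which $s\to\sigma$, and put $\vartheta_*=\pi/4$.
- If $E'(x_*)=0$, first pass to a subsequence on which $\vartheta_N(\epsilon_*)\to\vartheta_*$ modulo $\pi$. Then take $s=\sigma$ fixed. Since $N(E_N-\epsilon_*)\to E''(x_*)\sigma^2/[2\Gamma'(x_*)^2]$, the phase tends to $\vartheta_0=\vartheta_*+O(\sigma^2)$.

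In both cases $\vartheta_*$ is fixed before $\sigma$, which can be taken as small as we like. Constants in $O(\sigma)$ terms may depend on $\zeta$ and $\vartheta_*$.

At $\epsilon=E_N+y/N$, Lemma 1(iii) gives $\sqrt N\gamma\to\sigma$, $N(\epsilon-\alpha)\to Zy$ and $\beta\to\beta_*$. This holds for $A_2=0$ and in both sectors for $A_2=A_1$. If $M$ denotes the limit of $\tilde m$, Eq. (7) therefore converges to

$$
Zy=\sigma^2M(\vartheta_0-\tau y),\qquad\|\chi\|^2=\sigma^2\tau\,\frac{dM}{d\vartheta}.
\tag{12}
$$

By Hurwitz's theorem, each simple real root of (12) is the limit of exact roots of (7). These are real, by conjugation symmetry. If $M$ is analytic at $\vartheta_*$ and $\sigma$ is small, there is one simple root near zero, and it satisfies

$$
y=\sigma^2M(\vartheta_0)/Z+O(\sigma^4),\qquad\|\chi\|^2=O(\sigma^2).
\tag{13}
$$

**Resonant chains: $\sin2\vartheta_*=0$.** Take $A_{\rm off}=0$. By Lemma 4, Eq. (13) applies to $\tilde m_0$, and Lemma 2(a) gives trapping.

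Now let $A_2=A_1$. A shift of $\vartheta$ by $\pi/2$ exchanges $M_+$ and $M_-$, so we may assume $\vartheta_*=0$. The even sector obeys (13). In the odd sector put $y=\sigma\hat y$. Since $\vartheta_0=O(\sigma^2)$, Eq. (12) becomes $Z\hat y=b/(\tau\hat y)+O(\sigma)$. It has two simple roots,

$$
y=\pm\sigma\sqrt{b/(Z\tau)}+O(\sigma^2),\qquad\|\chi\|^2=Z+O(\sigma).
$$

Choose $\sigma$ so small that all the $O(\sigma)$ errors are below $1/\zeta$. Lemma 2(c) then applies with $\eta^2=C/\zeta$ and $\Delta=\sigma\sqrt{b/(Z\tau)}/N$. The transfer time $\pi/\Delta$ is linear in $N$.

**Nonresonant chains: $\sin2\vartheta_*\ne0$.** For $A_2=A_1$ both sectors obey (13), and

$$
N(\epsilon_+-\epsilon_-)\to\frac{2b\sigma^2}{Z\sin2\vartheta_0}+O(\sigma^4)\ne0 .
$$

For small $\sigma$, Lemma 2(b) gives transfer with error $C/\zeta$ in a time linear in $N$.

To obtain trapping, keep $x_1$ fixed and let $x_2$ range over $|x_2-x_*|\le L/\sqrt N$, with $L$ a large constant. Uniformly in this range, the matrix $\beta$ tends to $\beta_*$ times the identity. Hence

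$$
\tilde G_{11}\to(M_++M_-)/2,\qquad\tilde G_{12}\to b/\sin2\vartheta .
$$

The equation $\epsilon=W_{11}$ converges uniformly to (12) with $M=(M_++M_-)/2$. It thus has a real root as in (13), which depends continuously on $x_2$. At this root,

$$
NW_{12}=\frac{\sigma b}{\sin2\vartheta}\,\sqrt N\,\gamma_\infty(\epsilon,x_2)+o(1).
$$

We have $\gamma_\infty(\epsilon_*,x_*)=0$ and $\partial_x\gamma_\infty(\epsilon_*,x_*)=-J_1(x_*)+O(1/\zeta)\ne0$. Also, $\sqrt N|\epsilon-\epsilon_*|$ is bounded independently of $L$. For large $L$, therefore, $W_{12}$ has opposite signs at the two ends of the range.

Since $W$ is real and symmetric, there is an $x_2$ at which $W_{12}=W_{21}=0$ exactly. There $c=(1,0)$ solves (6) with $\|\chi\|^2=O(\sigma^2)$. Lemma 2(a) gives trapping for $A_{\rm off}=\omega x_2$.

**Proof of Theorem 1.** Given $\delta$, choose a large zero $\zeta$ of order $1/\delta$ with $C/\zeta\le\delta$. We claim that there is a constant $C_*$ such that all sufficiently long chains satisfy (a) and (b), with amplitudes at most $\omega(\zeta+1)$ and $t_*\le C_*N$.

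Otherwise there would be lengths $N_n\to\infty$ for which no such choice has $t_*\le nN_n$. This contradicts the construction above, applied to that sequence.

Finitely many shorter chains remain. Section III C covers each of them, after enlarging $A_{\max}$ and $C_*$. ∎

### E. Effects of second-order coupling on CDT control

The phase $\vartheta_N$ explains the parity rule of Ref. [4]. Let $\nu=0$. The map $\phi_j(t)\mapsto(-1)^j\phi_j(T/2-t)$ reverses the sign of $K$ and preserves each source up to a sign. So $\alpha_\infty$ and $\beta_\infty$ vanish at $\epsilon=0$, and $E(x)\equiv0$. It follows that $k=\pi/2$, $\varphi=-\pi/2$ and

$$
\vartheta_N(\epsilon_*)=\pi(N-1)/4 .
$$

Long odd chains are thus resonant and trap the particle at $A_2=0$, as in the CDT–CT transition. Long even chains are nonresonant and trap it at a tuned value of $A_2$ near $\omega\zeta$, as in the CT–CDT transition.

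With SOC, the wave number at the edge level solves $2\cos k+2\nu\cos2k=\epsilon_*$. For small $\nu$ and $\epsilon_*$ this gives $k\approx\pi/2-\nu-\epsilon_*/2$. The phase $2\vartheta_N$ then advances by $k$ per site instead of $\pi/2$, and resonance is no longer decided by parity. The switch survives because Sec. III D covers every limiting phase.

### F. Limits of the control

**Proof of Theorem 2.** Suppose that $P_1\ge1-\delta_0$ for all $t\ge t_0$ along a sequence $N\to\infty$ with bounded $A_1$. Pass to a subsequence on which $A_1\to A$ and $t_0$ converges modulo $T$.

In the frame (3), the Dyson series converges uniformly in $N$ and $A_2$ on bounded time intervals. Each of its terms is independent of the right end once $N$ is large. So the same bound on $P_1$ holds for the semi-infinite chain with amplitude $A$.

Let $U$ be the one-period propagator of that chain. By Wiener's theorem, the long-time mean of $|\langle1|U^n|1\rangle|^2$ is the sum of the squared weights of the eigenvalues of $U$ in the state $|1\rangle$. Some eigenvalue $e^{-i\epsilon T}$ therefore has weight at least $1-\delta_0$, and so

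$$
|\langle1|U|1\rangle-e^{-i\epsilon T}|\le2\delta_0 .
$$

In the frame (3), the amplitude on site 1 changes at a rate at most $\Lambda\sqrt{\delta_0}$. Hence $|e^{-i\epsilon T}-1|\le2\delta_0+T\Lambda\sqrt{\delta_0}$. Both $0$ and $\omega$ lie in the open interval $I$. If $\delta_0$ is small enough, depending only on $\omega$ and $\nu$, we can therefore take both $\epsilon$ and $\epsilon+\omega$ in $I$.

Expand the mode in the original frame as $\sum_n\phi_ne^{-in\omega t}$. Each $\phi_n$ is square-summable, and

$$
(\epsilon+n\omega-H_0)\phi_n=\tfrac A2\,|1\rangle\langle1|\,(\phi_{n+1}+\phi_{n-1}).
\tag{14}
$$

For $n=0,1$, the rows $j\ge2$ are Eq. (2) at an energy in $I$, with $\psi_0=0$. If $\nu=0$, there is no nonzero square-summable solution. If $\nu>0$, such a solution is a multiple of $\lambda^j$, and $\psi_0=0$ makes it vanish. Thus $\phi_0=\phi_1=0$.

A bounded self-adjoint Toeplitz operator with nonconstant symbol has no eigenvalues [18]. This applies to $H_0$, and to its restriction to $j\ge2$. If $A=0$, it rules out the mode at once. If $A\ne0$, Eq. (14) with $n=1$ gives $\langle1|\phi_2\rangle=0$. The rest of $\phi_2$ then solves the eigenvalue equation of the restriction, so $\phi_2=0$. Induction in both directions makes every $\phi_n$ vanish, a contradiction. ∎

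**The transfer time is of optimal order.** Hopping has range two, so the Dyson series bounds the amplitude on site $N$ after time $s$ by $\sum_{n\ge(N-1)/2}(\Lambda s)^n/n!$. Reaching $P_N\ge1/2$ therefore takes a time at least proportional to $N$.

**The amplitude is of optimal order.** Suppose that $P_1\ge1-\delta$ at all times, and put $X=\max(1,|x_1|)$. In the frame (3), the amplitudes on sites 1 and 2 obey $\dot a_1=O(\sqrt\delta)$ and $i\dot a_2=e^{-i\theta_1}a_1+O(\sqrt\delta)$. During a time $\ell=1/(\omega\sqrt X)$ after an extremum of $\theta_1$, that phase changes by at most $1/2$. Integrating the equation for $a_2$ over this time gives

$$
2\sqrt\delta\ge\ell\big(1/2-C\sqrt\delta\big).
$$

Hence $\delta\ge c/X$ for some $c>0$.

## IV. CONCLUSION AND DISCUSSION

The boundary control found in Ref. [4] for three to six sites extends to every length, for any SOC weaker than the nearest-neighbor coupling. It needs only $\omega>2\Omega_0+2|\nu_0|$. Above this threshold, bounded amplitudes switch between trapping for all times and almost complete transfer in linear time. Below it, bounded amplitudes cannot give arbitrarily good trapping in long chains. In long chains the parity rule is the $\nu_0=0$ case of a condition on a single phase.

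The theorems do not cover $\omega=\Lambda$ or $|\nu_0|\ge\Omega_0$. The constants $A_{\max}$ and $C_*$ come from limiting arguments, and we have not computed them. Proposition 3 allows arbitrary bounded disorder away from the driven site, but the transfer in Theorem 1 uses a uniform chain.

The model can be realized in arrays of waveguides with modulated outer guides, as discussed in Refs. [4,6]. The results suggest that such an experiment can trade a high frequency for a large amplitude. The remaining cost is calibration. The amplitudes are bounded uniformly in $N$, but their values depend on $N$. In long chains the left amplitude lies within $O(N^{-1/2})$ of its bound-state value, and in the nonresonant case $A_{\rm off}$ is an exact root of $W_{12}$.

## References

1. F. Grossmann, T. Dittrich, P. Jung, and P. Hänggi, Phys. Rev. Lett. **67**, 516 (1991).
2. G. Della Valle et al., Phys. Rev. Lett. **98**, 263601 (2007); E. Kierig et al., Phys. Rev. Lett. **100**, 190405 (2008).
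3. X. Luo, L. Li, L. You, and B. Wu, arXiv:1305.1197.
4. L. Li, X. Luo, X.-Y. Lü, X. Yang, and Y. Wu, Phys. Rev. A **91**, 063804 (2015), arXiv:1502.03403.
5. L.-P. Li, X.-B. Luo, Q.-L. Hu, and X.-G. Yu, Chin. Phys. Lett. **30**, 110501 (2013).
6. L. Li, X. Luo, X. Yang, X.-Y. Lü, and Y. Wu, arXiv:1601.02829.
7. C. Chen, J.-H. An, H.-G. Luo, C. P. Sun, and C. H. Oh, arXiv:1408.0105.
8. A. Rokhlenko, O. Costin, and J. L. Lebowitz, arXiv:math-ph/0608031.
9. S. Longhi and G. Della Valle, Sci. Rep. **3**, 2219 (2013).
10. S. A. Reyes, D. Thuberg, D. Pérez, C. Dauer, and S. Eggert, arXiv:1704.00019.
11. V. Bruno, C. Kollath, R. Citro, and A. Sheikhan, arXiv:2605.31592.
12. A. Wójcik et al., Phys. Rev. A **72**, 034303 (2005); M. Bruderer, K. Franke, S. Ragg, W. Belzig, and D. Obreschkow, arXiv:1112.4503.
13. C. E. Creffield, Phys. Rev. Lett. **99**, 110501 (2007); D. Zueco, F. Galve, S. Kohler, and P. Hänggi, Phys. Rev. A **80**, 042303 (2009); A. Gratsea, G. M. Nikolopoulos, and P. Lambropoulos, arXiv:1806.05122.
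14. H. Sambe, Phys. Rev. A **7**, 2203 (1973).
15. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.
16. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
17. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), §13.74.
18. P. Hartman and A. Wintner, Amer. J. Math. **76**, 867 (1954).
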